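\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Arithmetic chaos in the space of lattices:\\ the case of Salem numbers and totally complex quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the higher-dimensional version of McMullen's arithmetic chaos conjecture for all Salem numbers and for all units of infinite order in totally complex quartic fields. There is a compact set of lattices, depending only on the degree, in which every such unit has exponentially many separated periodic orbits. It follows that every totally complex quartic field has exponentially many ideal classes whose packing density exceeds an absolute constant. The only non-classical input is Shkredov's recent count of fractions with bounded partial quotients.
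\end{abstract}

\section{Introduction}\label{intro}

Let $\eps$ be a root of $X^4-X+1$. It generates a totally complex quartic field with no quadratic subfield, and $\eps^{28}$ acts on a certain lattice in this field by the matrix
\begin{align}\label{eq:ex}
W=\begin{pmatrix}
-561&-215&-394&-1137\\
-587&-225&-441&-1201\\
167&64&111&336\\
441&169&295&888
\end{pmatrix}.
\end{align}
This matrix is assembled from the continued fractions of $3/8$ and $8/21$. See Example \ref{ex}. We shall construct matrices of this kind in large numbers, and show that the orbits of the corresponding lattices stay in one compact set (Theorem \ref{thm:chaos} and Theorem \ref{thm:packing}).

A periodic continued fraction defines a closed geodesic on the modular curve, and its period gives a unit of a real quadratic field. Bounding the partial quotients amounts to confining the geodesic to a compact set. McMullen's \emph{arithmetic chaos conjecture} predicts that there is a single compact set in which the closed geodesics belonging to any given real quadratic field have positive entropy. See \cite{Mc} and \cite[Conjecture 1.2.1]{Ko}.

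The same question arises in every dimension. Let $K$ be a number field of degree $N$, and identify $K_\R:=K\otimes\R=\R^{r_1}\times\C^{r_2}$ with the Euclidean space $\R^N$. A unit $\eps$ of $K$ acts by multiplication on the space $X_N$ of lattices of covolume one. Every full $\Z$-lattice $I\subset K$ gives, after rescaling, a periodic point $[I]\in X_N$. McMullen \cite[Conjecture 1.7]{Mc} raised the problem of finding infinitely many periodic orbits in a compact set. He also proposed to strengthen this to exponential growth, which is the $GL_N(\Z)$ version of arithmetic chaos recorded by Bourgain--Kontorovich \cite[\S1.2]{BK}. Since the periodic points are not isolated, we count only separated orbits, as in the definition of topological entropy.

In this paper we solve the problem for the following two classes of units.
\begin{itemize}
\item[(S)] $K=\Q(\eps)$, and the conjugates of $\eps$ are a real number $\tau>1$, its inverse, and $N-2$ numbers of modulus one. For $N\geq4$ this means that $\tau$ is a Salem number.
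\item[(Q)] $K$ is a totally complex quartic field, and $\eps$ is any unit of infinite order.
\end{itemize}
In both cases $N$ is even. Our compact set depends only on $N$, and the entropy is at least $\frac14\log\|\eps\|$, where $\|\eps\|$ is the largest modulus of a conjugate of $\eps$. Other units, in particular those of complex cubic fields, are not covered.

The difficulty is that the matrix of a period must have exactly the characteristic polynomial of a power of $\eps$. This is a system of $N-1$ equations, whereas results on Zaremba's conjecture let us prescribe only one integer, the denominator of a fraction. We proceed in three steps. First we fold a matrix $A\in SL_N(\Z)$ into a product $W=AM_0A^\tp M_1^{-1}$, where $M_0$ and $M_1$ are skew-symmetric up to rank one. The equations then become equations between Pfaffians, and once they hold, the boundedness of the closed orbit follows from that of the segment described by $A$ (Proposition \ref{prop:fold}). Next we take $A$ block triangular, with matrices of continued fractions on the diagonal. The off-diagonal blocks can be varied over a wide range without losing boundedness (Lemma \ref{lem:ext}). Finally we solve one or two of the equations by the denominators, and all the others by the off-diagonal blocks, in which they turn out to be linear.

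\paragraph{Remark on related work}
Wilson \cite{Wi} and McMullen \cite{Mc} found infinitely many uniformly bounded periodic continued fractions in each real quadratic field, with a bound depending on the field. McMullen extended his construction to matrices which are conjugate to their inverse. He also conjectured that every field of unit rank one has infinitely many ideal classes with packing density bounded below, and proved this for the quartic ones having a quadratic subfield. These constructions do not give exponential growth. Theorem \ref{thm:packing} is a uniform and exponential form of the whole quartic case.

Mercat \cite{Me} used folded words of the shape $BACA^\tp$ to show that Zaremba's conjecture gives a bound independent of the real quadratic field. The idea of folding a Zaremba fraction is his. Zaremba's conjecture was proved for a large class of denominators, with a count of the numerators, in the preprint of Shkredov \cite{Sh}, and for all denominators in the preprint of Zhang \cite{Zh}. We use only Shkredov's count. For $N=2$ our argument is Mercat's construction combined with that count, and we claim no novelty in this case. The use of the off-diagonal blocks is in the spirit of Ostrowski's numeration.

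In summary, we obtain
\begin{enumerate}[(1)]
\item arithmetic chaos for all Salem numbers and all totally complex quartic fields, in a compact set depending only on the degree, and
\item exponentially many well-packed ideal classes in every totally complex quartic field, with an absolute bound for the packing density.
\end{enumerate}

\section{Preliminaries on bounded orbits}

Fix an even integer $N=2k$. Unless otherwise indicated, the constants in $O(\cdot)$, $\ll$ and $\asymp$ depend only on $N$. An invertible linear map $g$ is called \emph{bounded} if $\|g\|\ll1$ and $\|g^{-1}\|\ll1$. When such conditions occur in the hypotheses of a statement, the constants in the conclusion depend on those in the hypotheses.

For $c>0$, let $X_N(c)\subset X_N$ be the set of lattices with no non-zero vector shorter than $c$. It is compact by Mahler's criterion.

\subsection{Continued fractions}

\begin{dfn}
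Let $D$ be a diagonal $d\times d$ matrix with positive entries and determinant one. We call $A\in SL_d(\Z)$ \emph{tame of type $D$} if $A=GDH$ for bounded $G,H\in GL_d(\R)$ such that
\begin{align}\label{eq:tame}
\|D^sHx\|\gg1\qquad(0\leq s\leq1,\ x\in\Z^d-\{0\}).
\end{align}
\end{dfn}

We use the following consequence of \cite[Theorem 8]{Sh}. That theorem gives $q^{1-O(1/M)}$ numerators for every large $M$ and every large $q$ whose prime factors are sufficiently large.

\begin{thm}[Shkredov]\label{thm:Sh}
There are absolute constants $M$ and $P_0\geq2$ with the following property. If $q$ is sufficiently large and has no prime factor $\leq P_0$, then there are at least $q^{1/2}$ reduced fractions $p/q\in(0,1)$ all of whose partial quotients are at most $M$.
\end{thm}

We call these fractions \emph{good}. Write a good fraction as $p/q=[0;c_1,\dots,c_l]$ with $l$ even, splitting the last partial quotient if necessary, and put
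\begin{align}
B(p/q):=\begin{pmatrix}0&1\\1&c_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&c_l\end{pmatrix}
=\begin{pmatrix}p'&p\\q'&q\end{pmatrix}\in SL_2(\Z).
\end{align}
Note that $q/(M+1)\leq p<q$.

\begin{lem}\label{lem:cf}
If $p/q$ is good and $T\asymp q$, then $\pm B(p/q)$ is tame of type $\diag(T^{-1},T)$.
\end{lem}
\begin{proof}
We may assume $T=q$. We have
\begin{align*}
B(p/q)=\begin{pmatrix}1&p/q\\0&1\end{pmatrix}\begin{pmatrix}q^{-1}&0\\0&q\end{pmatrix}\begin{pmatrix}1&0\\q'/q&1\end{pmatrix}.
\end{align*}
So we need a lower bound for the vectors $(q^{-s}x,\ q^s(xq'/q+y))$ with $(x,y)\in\Z^2-\{0\}$. If $x=0$ or $|x|\geq q$, one coordinate has modulus at least one. If $0<|x|<q$, the product of the two coordinates has modulus $\gg1$, because $q'/q=[0;c_l,\dots,c_1]$ has partial quotients at most $M$.
\end{proof}

\subsection{Block triangular matrices}

\begin{lem}\label{lem:ext}
Let $A_1,\dots,A_r$ be tame of types $D_1,\dots,D_r$. Let $n_0,n_1$ be bounded real block upper triangular matrices with identity blocks on the diagonal. If
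$A=n_0\diag(A_1,\dots,A_r)\,n_1$
has integer entries, then it is tame of type $D=\diag(D_1,\dots,D_r)$.
\end{lem}
\begin{proof}
Write $A_i=G_iD_iH_i$, and put $G:=n_0\diag(G_i)$ and $H:=\diag(H_i)n_1$. If $x_i$ is the last non-zero block of an integer vector $x$, then the $i$-th block of $D^sHx$ is $D_i^sH_ix_i$. This gives \eqref{eq:tame}.
\end{proof}

\subsection{Folding}\label{sec:fold}

Let $t_1,\dots,t_N\in\C$ satisfy $|t_1|\geq\dots\geq|t_N|$, $t_1\cdots t_N=1$, and
\begin{align}\label{eq:sep}
|t_i^2-t_j^2|\gg\max(|t_i|,|t_j|)^2\qquad(i\neq j).
\end{align}
Let $e_j$ be their elementary symmetric functions, and put
\begin{align}
E(\lambda):=1+e_2\lambda+\dots+e_{N-2}\lambda^{k-1}+\lambda^k,\qquad
F(\lambda):=e_1+e_3\lambda+\dots+e_{N-1}\lambda^{k-1}.
\end{align}
Since $\prod_i(1\pm t_i\mu)=E(\mu^2)\pm\mu F(\mu^2)$, we have the classical root-squaring formula
\begin{align}\label{eq:graeffe}
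\prod_i(1-t_i^2\lambda)=E(\lambda)^2-\lambda F(\lambda)^2.
\end{align}

Put $\Delta:=\diag(t_1^2,\dots,t_N^2)$ and $\omega_j:=|t_1\cdots t_j|$, with $\omega_0=1$. Let $D$ be a diagonal matrix whose entries are the $|t_i|$ in any order. For $s\geq0$ we say that a matrix $\Phi$ has \emph{size $s$} if $\|\bigwedge^j\Phi\|\ll\omega_j^s$ for all $j$. Bounded matrices have size $0$, the matrix $D^s$ has size $s$, and sizes add under multiplication.

\begin{lem}\label{lem:eig}
If $W$ has size $2$ and eigenvalues $t_1^2,\dots,t_N^2$, then $W=P\Delta P^{-1}$ with $P\in GL_N(\C)$ bounded. Any eigenvectors of length one can be taken as the columns of $P$.
\end{lem}
\begin{proof}
The projection onto the $i$-th eigenline is
$\Pi_i=\operatorname{adj}(t_i^2-W)/\prod_{j\neq i}(t_i^2-t_j^2)$.
Expanding the minors of $t_i^2-W$ in terms of those of $W$, we get
\begin{align*}
\|\operatorname{adj}(t_i^2-W)\|\ll\max_{0\leq j<N}\omega_j^2|t_i|^{2(N-1-j)}=\omega_{i-1}^2|t_i|^{2(N-i)}.
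\end{align*}
By \eqref{eq:sep} the denominator is at least of this order, so $\|\Pi_i\|\ll1$. If the columns of $P$ have length one, then the $i$-th row of $P^{-1}$ has length $\|\Pi_i\|$.
\end{proof}

We identify $x\wedge y\in\bigwedge^2\C^N$ with the skew-symmetric matrix $xy^\tp-yx^\tp$. We also choose a generator of $\bigwedge^N\Z^N$, and use it to regard elements of top degree as numbers. Thus $\Pf(J)=J^{\wedge k}/k!$. The next lemma is a form of Cayley's formula for bordered skew determinants.

\begin{lem}\label{lem:pf}
For $J\in\bigwedge^2\C^N$, $a,b\in\C^N$ and $\lambda\in\C$ we have
\begin{align*}
\det(J+aa^\tp-\lambda bb^\tp)=\Pf(J)^2-\lambda\Big(a\wedge b\wedge\frac{J^{\wedge(k-1)}}{(k-1)!}\Big)^2.
\end{align*}
\end{lem}
\begin{proof}
We may assume that $J$ is invertible. Put $z:=a^\tp J^{-1}b$. Since $J^{-1}$ is skew-symmetric, the formula for a perturbation of rank two shows that the left hand side is $\det(J)(1-\lambda z^2)$. In a symplectic basis for $J$ one sees that $a\wedge b\wedge J^{\wedge(k-1)}/(k-1)!=\pm z\Pf(J)$.
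\end{proof}

\begin{prop}\label{prop:fold}
Let $A\in SL_N(\Z)$ be tame of type $D$. Let $J_0,J_1\in\bigwedge^2\Z^N$ and $a,b_0\in\Z^N$ have entries $O(1)$, with $\Pf(J_0)=\Pf(J_1)=1$. Put $J_2:=AJ_0A^\tp$ and $b:=Ab_0$, and suppose that
\begin{align}\label{eq:EF}
\Pf(J_1+\lambda J_2)=E(\lambda),\qquad
a\wedge b\wedge\frac{(J_1+\lambda J_2)^{\wedge(k-1)}}{(k-1)!}=F(\lambda).
\end{align}
Then the matrix
\begin{align}\label{eq:W}
W:=(bb^\tp-J_2)(J_1+aa^\tp)^{-1}
\end{align}
has the following properties.
\begin{enumerate}[$(1)$]
\item We have $W\in SL_N(\Z)$, and $W=P\Delta P^{-1}$ with $P$ bounded, as in Lemma \ref{lem:eig}.
\item We have $\|\diag(|t_i|^s)P^{-1}x\|\gg1$ for all $s\in\R$ and $x\in\Z^N-\{0\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma \ref{lem:pf}, the matrices $M_0:=b_0b_0^\tp-J_0$ and $M_1:=J_1+aa^\tp$ have determinant one. So they are bounded, and $W=AM_0A^\tp M_1^{-1}\in SL_N(\Z)$. The same lemma and \eqref{eq:EF} give
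\begin{align*}
\det(1-\lambda W)=\det(J_1+\lambda J_2+aa^\tp-\lambda bb^\tp)=E(\lambda)^2-\lambda F(\lambda)^2.
\end{align*}
By \eqref{eq:graeffe}, the eigenvalues of $W$ are the $t_i^2$. Writing $A=GDH$, we have
\begin{align*}
W=GDG_1DG_2,\qquad G_1:=HM_0H^\tp,\quad G_2:=G^\tp M_1^{-1}.
\end{align*}
Hence $W$ has size $2$, and Lemma \ref{lem:eig} applies.

(2) Replacing $x$ by $W^jx$, we may assume $0\leq s\leq2$. Write $W=\Psi\Phi$, where
\begin{align*}
\Phi:=\begin{cases}D^sG_2&(0\leq s\leq1),\\ D^{s-1}G_1DG_2&(1<s\leq2).\end{cases}
\end{align*}
Then $\Phi$ has size $s$ and $\Psi$ has size $2-s$.

We first show that $\|\Phi x\|\gg1$. For $s>1$ we have $\Phi=D^{s-1}HM_0A^\tp M_1^{-1}$. Thus $\Phi\Z^N=D^{s-1}H\Z^N$, and \eqref{eq:tame} applies. For $s\leq1$, the lattice $\Phi\Z^N=D^sG^\tp\Z^N$ is dual to
\begin{align*}
D^{-s}G^{-1}\Z^N=D^{-s}G^{-1}A\Z^N=D^{1-s}H\Z^N.
\end{align*}
The latter has covolume $\asymp1$ and no short vector, so it has a basis of vectors of length $O(1)$. Hence its dual has no short vector either.

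Now $\Phi\Psi$ also has size $2$ and is conjugate to $W$. By Lemma \ref{lem:eig} we have $\Phi\Psi=P_1\Delta P_1^{-1}$ with $P_1$ bounded. The matrices $P_1^{-1}\Phi P$ and $P^{-1}\Psi P_1$ commute with $\Delta$, so they are diagonal, say $\diag(\phi_i)$ and $\diag(\psi_i)$, with $\phi_i\psi_i=t_i^2$. Their sizes give
\begin{align*}
|\phi_1\cdots\phi_j|\ll\omega_j^s,\qquad|\psi_1\cdots\psi_j|\ll\omega_j^{2-s}.
\end{align*}
The product of the left hand sides is exactly $\omega_j^2$. Therefore $|\phi_1\cdots\phi_j|\asymp\omega_j^s$ for every $j$, and $|\phi_i|\asymp|t_i|^s$. We conclude that $\|\diag(|t_i|^s)P^{-1}x\|\asymp\|P_1^{-1}\Phi x\|\gg1$.
\end{proof}

\section{Periodic lattices for Salem numbers and quartic units}

\subsection{Notation}\label{sec:not}

Let $\eps$ be of type (S) or (Q). In case (Q) we assume until Section \ref{sec:chaos} that $K$ has no real quadratic subfield.

No ratio of two distinct conjugates of $\eps$ is then a root of unity. In case (S), a Galois automorphism would otherwise produce a second conjugate of modulus $\|\eps\|$. In case (Q) the proper subfields of $K$ have finite unit groups, so every $\eps^j$ with $j\neq0$ generates $K$.

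Put $Q_0:=N\prod_{p\leq P_0}p$, the product being over primes. Choose $m_0\geq1$ with $\eps^{m_0}\equiv1\bmod Q_0\mathcal O_K$. For a positive multiple $m$ of $m_0$, let
\begin{align*}
t:=\eps^m,\qquad T:=\|\eps\|^m,
\end{align*}
and let $t_1,\dots,t_N$ be the conjugates of $t$ in order of decreasing modulus. Their product is $1$, and we use the notation of Section \ref{sec:fold}.

\begin{lem}\label{lem:m}
For infinitely many $m$, condition \eqref{eq:sep} holds, and $|e_1|/N$ and $|e_{N-1}|/N$ are integers $\asymp T$ with no prime factor $\leq P_0$.
\end{lem}
\begin{proof}
For two conjugates of different moduli, \eqref{eq:sep} holds with constant $1/2$ when $m$ is large. For two conjugates of equal modulus, $t_i^2/t_j^2$ is equidistributed on the unit circle as $m$ varies. It is within $N^{-2}$ of $1$ for a proportion of the $m$ less than $N^{-2}$. As there are fewer than $N^2/2$ pairs, \eqref{eq:sep} holds with constant $N^{-2}$ for infinitely many $m$.

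We have $e_1=\Tr(t)$ and $e_{N-1}=\Tr(t^{-1})$. Both are congruent to $N$ modulo $Q_0$, which gives the assertion on prime factors. In case (S) both are $T+O(1)$. In case (Q) write $t_1=Te^{i\theta}$. Condition \eqref{eq:sep} for $t_1$ and $\bar t_1$ says that $|\sin2\theta|\gg1$. Hence $|e_1|=2T|\cos\theta|+O(1)\asymp T$. The same argument applies to $t^{-1}$.
\end{proof}

In the next two subsections we fix a large $m$ as in this lemma and solve \eqref{eq:EF}.

\subsection{Salem numbers}

\begin{prop}\label{prop:S}
In case (S), the hypotheses of Proposition \ref{prop:fold} can be satisfied so as to give $\gg T^{1/2}$ distinct matrices $W$.
\end{prop}
\begin{proof}
Put $r:=k-1$, $q:=e_{N-1}/N$ and $\nu:=1+\lambda$. Only one $t_i$ lies outside the closed unit disc, so all $e_j$ are $O(T)$. Hence there are integers $\alpha_i,\beta_i=O(T)$ such that
\begin{align}\label{eq:target}
E(\lambda)=\nu^{r+1}+\lambda\sum_{i=1}^r\alpha_i\nu^{i-1},\qquad
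F(\lambda)=Nq\nu^r+\sum_{i=1}^r\beta_i\nu^{i-1}.
\end{align}
Denote the standard basis of $\Z^N$ by $v_1,\dots,v_r,f_1,f_2,u_1,\dots,u_r$, and use the generator $f_1\wedge f_2\wedge(u_1\wedge v_1)\wedge\dots\wedge(u_r\wedge v_r)$ of $\bigwedge^N\Z^N$. Let $p/q$ be a good fraction, and let
\begin{align*}
g_1:=p'f_1+q'f_2,\qquad g_2:=pf_1+qf_2
\end{align*}
be the columns of $B:=B(p/q)$.

We first construct $A$. For $1\leq i\leq r$ put
\begin{align*}
Y_{i2}&:=\lfloor\beta_i/N\rfloor,& Y_{i1}&:=\lfloor Y_{i2}q'/q\rfloor,\\
w_i&:=\alpha_if_1+\lfloor\alpha_iq/p\rfloor f_2,& x_i&:=w_i-Y_{i2}g_1+Y_{i1}g_2.
\end{align*}
Let $Y$ be the $r\times2$ matrix $(Y_{ij})$, and let $X$ be the $2\times r$ matrix with columns $x_i$. The $i$-th row of $Y$ is $(0,Y_{i2}/q)B+O(1)$. Moreover $w_i=(\alpha_i/p)g_2+O(1)$, and since $g_1-(q'/q)g_2=f_1/q$, we have
\begin{align*}
Y_{i2}g_1-Y_{i1}g_2=(Y_{i2}/q)f_1+\theta_ig_2,\qquad0\leq\theta_i<1.
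\end{align*}
As $p\asymp q\asymp T$, it follows that
\begin{align*}
X=BX'+X'',\qquad Y=Y''B+Y'
\end{align*}
for real matrices $X',X'',Y',Y''$ with entries $O(1)$. Choose an integer matrix $Z=Y''BX'+Z''$ with $Z''=O(1)$, and define
\begin{align*}
A:=\begin{pmatrix}1_r&Y&Z\\0&B&X\\0&0&1_r\end{pmatrix}
=\begin{pmatrix}1_r&Y''&Z''\\0&1_2&X''\\0&0&1_r\end{pmatrix}
\begin{pmatrix}1_r&0&0\\0&B&0\\0&0&1_r\end{pmatrix}
\begin{pmatrix}1_r&Y'&0\\0&1_2&X'\\0&0&1_r\end{pmatrix}.
\end{align*}
By Lemmas \ref{lem:cf} and \ref{lem:ext}, $A$ is tame of type $D=\diag(1_r,T^{-1},T,1_r)$.

Next, with $v_{r+1}:=f_2$, put
\begin{align*}
J_0&:=f_1\wedge f_2+\sum_{i=1}^ru_i\wedge v_i,& b_0&:=Nf_2+\sum_{i=1}^r(\beta_i-NY_{i2})v_i,\\
J_1&:=f_1\wedge f_2+\sum_{i=1}^ru_i\wedge(v_i-v_{i+1}),& a&:=f_1.
\end{align*}
These have entries $O(1)$, and $\Pf(J_0)=\Pf(J_1)=1$. Applying $A$, and using $g_1\wedge g_2=f_1\wedge f_2$, we find
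\begin{align*}
J_2=f_1\wedge f_2+\sum_i(u_i+w_i)\wedge v_i+\Theta,\qquad b=Ng_2+\sum_i\beta_iv_i,
\end{align*}
where $\Theta$ is a linear combination of the $v_i\wedge v_j$ with $i,j\leq r$. With $z_i:=\nu v_i-v_{i+1}$ this gives
\begin{align*}
J_1+\lambda J_2=\sum_iu_i\wedge z_i+J',\qquad J':=\nu f_1\wedge f_2+\lambda\sum_iw_i\wedge v_i+\lambda\Theta.
\end{align*}
The $u_i$ do not occur in $J'$, $a$ or $b$. Hence the left hand sides of \eqref{eq:EF} are $J'\wedge\Omega$ and $a\wedge b\wedge\Omega$, where $\Omega:=(u_1\wedge z_1)\wedge\dots\wedge(u_r\wedge z_r)$.

To evaluate them we may assume $\nu\neq0$ and work modulo $z_1,\dots,z_r$. Then $v_i\equiv\nu^{i-r-1}f_2$, so $\Theta\equiv0$ and
\begin{align*}
J'\equiv\Big(\nu+\lambda\sum_i\alpha_i\nu^{i-r-1}\Big)f_1\wedge f_2,\qquad
a\wedge b\equiv\Big(Nq+\sum_i\beta_i\nu^{i-r-1}\Big)f_1\wedge f_2.
\end{align*}
Since $f_1\wedge f_2\wedge\Omega=\nu^r$, comparison with \eqref{eq:target} proves \eqref{eq:EF}.

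Finally, $J_1$ and $a$ do not depend on $p$, and the symmetric part of $W(J_1+aa^\tp)$ is $bb^\tp$. So $W$ determines $\pm b$, and hence $p$. By Theorem \ref{thm:Sh} there are at least $q^{1/2}$ choices of $p$.
\end{proof}

\subsection{Totally complex quartic fields}

\begin{prop}\label{prop:Q}
In case (Q), with the assumption of Section \ref{sec:not}, the hypotheses of Proposition \ref{prop:fold} can be satisfied so as to give $\gg T^{1/2}$ distinct matrices $W$.
\end{prop}
\begin{proof}
The moduli of the $t_i$ are $T,T,T^{-1},T^{-1}$, so $e_2=O(T^2)$. Put $q_1:=|e_3|/4$ and $q_2:=|e_1|/4$, and take good fractions $p_1/q_1$ and $p_2/q_2$. Let $B_i:=\pm B(p_i/q_i)$, with the signs chosen so that the lower right entries of $B_1$ and $B_2$ are $e_3/4$ and $e_1/4$. For $Y\in M_2(\Z)$, to be chosen later, put
\begin{align*}
A:=\begin{pmatrix}B_1&YB_2\\0&B_2\end{pmatrix}.
\end{align*}
Let $f_1,\dots,f_4$ be the standard basis, use the generator $f_1\wedge f_2\wedge f_3\wedge f_4$, and write $g_i:=Af_i$. Define
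\begin{align*}
J_1:=f_1\wedge f_4+f_2\wedge f_3,\qquad J_0:=J_1+f_3\wedge f_4,\qquad a:=4f_1,\qquad b_0:=f_4.
\end{align*}
Both Pfaffians are $1$. We have $b=g_4$ and $J_2=g_1\wedge g_4+g_2\wedge g_3+g_3\wedge g_4$. Hence, for every $Y$,
\begin{align*}
a\wedge b\wedge J_1=4f_1\wedge f_2\wedge f_3\wedge g_4=e_1,\qquad
a\wedge b\wedge J_2=4f_1\wedge g_2\wedge g_3\wedge g_4=e_3.
\end{align*}
This is the second equation of \eqref{eq:EF}. The first one reduces to $J_1\wedge J_2=e_2$.

Since $J_1\wedge f_1\wedge f_2=0$, the integer
\begin{align*}
R:=J_1\wedge(g_1\wedge g_4+g_2\wedge g_3)
\end{align*}
is independent of $Y$ and bilinear in the entries of $B_1$ and $B_2$. Thus $R=O(T^2)$. Since $\det B_2=1$, we have
\begin{align*}
g_3\wedge g_4=(f_3+Y_{11}f_1+Y_{21}f_2)\wedge(f_4+Y_{12}f_1+Y_{22}f_2),
\end{align*}
and so $J_1\wedge g_3\wedge g_4=Y_{11}-Y_{22}$. The remaining equation is therefore
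\begin{align}\label{eq:Y}
Y_{11}-Y_{22}=e_2-R.
\end{align}

For $\xi\in\R$ consider
\begin{align*}
C:=\begin{pmatrix}0&0\\\xi&0\end{pmatrix},\qquad
Y^*:=B_1CB_2^{-1}=\pm\xi\begin{pmatrix}p_1q_2&-p_1p_2\\q_1q_2&-q_1p_2\end{pmatrix}.
\end{align*}
As $p_1q_2+q_1p_2\asymp T^2$, the real matrix $Y^*$ satisfies \eqref{eq:Y} for some $\xi=O(1)$. Let $Y$ be the matrix of integer parts of the entries of $Y^*$. It satisfies \eqref{eq:Y} too, because $e_2-R$ is an integer. Moreover
\begin{align*}
A=\begin{pmatrix}1_2&Y-Y^*\\0&1_2\end{pmatrix}\begin{pmatrix}B_1&0\\0&B_2\end{pmatrix}\begin{pmatrix}1_2&C\\0&1_2\end{pmatrix}.
\end{align*}
By Lemmas \ref{lem:cf} and \ref{lem:ext}, $A$ is tame of type $\diag(T^{-1},T,T^{-1},T)$.

As before, $W$ determines $\pm b$, whose last two coordinates are $\pm(p_2,q_2)$. By Theorem \ref{thm:Sh} there are at least $q_2^{1/2}$ choices of $p_2$.
\end{proof}

\subsection{Arithmetic chaos}\label{sec:chaos}

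We now allow every unit of type (S) or (Q). For $s\in\R$, let $|\eps|^s$ be the automorphism of $K_\R$ which multiplies the coordinate at the place $\sigma$ by $|\sigma(\eps)|^s$.

\begin{prop}\label{prop:all}
For infinitely many $n$ there are $\gg\|\eps\|^{n/4}$ matrices $W\in SL_N(\Z)$, each of which admits a bounded isomorphism $h:\R^N\to K_\R$ such that
\begin{enumerate}[{\rm (i)}]
\item $hW=\eps^nh$,
\item $\|\,|\eps|^shx\|\gg1$ for all $s\in\R$ and $x\in\Z^N-\{0\}$,
\item $h(\Q^N)=K$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that the assumption of Section \ref{sec:not} holds. Take $n=2m$, so that $T^{1/2}=\|\eps\|^{n/4}$, and take the matrices $W$ of Proposition \ref{prop:S} or \ref{prop:Q}. Choose the columns of $P$ real for real eigenvalues and conjugate for conjugate eigenvalues. Define the $\sigma$-coordinate of $hx$ to be the coordinate of $P^{-1}x$ belonging to the eigenvalue $\sigma(t)^2$. By Proposition \ref{prop:fold}, $h$ is bounded and satisfies (i) and (ii).

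Suppose next that $K$ is totally complex quartic with a real quadratic subfield $K_0$. Both unit groups have rank one, so some power of $\eps$ is a unit of type (S) in $K_0$. The case $N=2$ gives matrices $W_0$ and maps $h_0$ for that unit. We have $K_\R=\C^2=(K_0)_\R\oplus i(K_0)_\R$, and $W:=W_0\oplus W_0$ and $h:=h_0\oplus ih_0$ satisfy (i) and (ii).

It remains to arrange (iii). The linear maps satisfying (i) form a vector space defined over $\Q$. So there is such a map $h_1$, arbitrarily close to $h$, with $h_1(\Q^N)=K$. The map $h_1h^{-1}$ is close to the identity and commutes with $\eps^n$. It also commutes with $|\eps|^s$, which is a scalar on each complex eigenspace of $\eps^n$. Hence we may replace $h$ by $h_1$.
\end{proof}

Fix a metric on $X_N$ which induces its topology.

\begin{thm}[Arithmetic chaos]\label{thm:chaos}
For every even $N$ there is $c_N>0$ with the following property. Let $\eps$ be a unit of type (S) or (Q) in a field $K$ of degree $N$. Then there is $\rho>0$ such that, for infinitely many $n$, there are $\gg\|\eps\|^{n/4}$ lattices $I\subset K$ satisfying the following conditions.
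\begin{enumerate}[{\rm (i)}]
\item $\eps^nI=I$.
\item $\eps^j[I]\in X_N(c_N)$ for all $j\in\Z$.
\item For any two of them, $\max_{0\leq j<n}\dist(\eps^j[I],\eps^j[I'])\geq\rho$.
\end{enumerate}
In particular, on the closure of the union of these periodic orbits, $\eps$ has topological entropy at least $\frac14\log\|\eps\|$.
\end{thm}
\begin{proof}
For each $W$ in Proposition \ref{prop:all} choose one $h$, and put $I:=h(\Z^N)\subset K$. Then (i) holds, and $I$ has covolume $\asymp1$. Since $\eps^j$ differs from $|\eps|^j$ by an isometry, (ii) holds with a constant depending only on $N$.

By compactness, there is a bounded neighborhood $V$ of $1$ in $SL_N(\R)$ on which $g\mapsto gL$ is injective for every $L\in X_N(c_N)$. Choose a neighborhood $V'\subset V$ of $1$ with $\eps V'\eps^{-1}\subset V$. Choose $\rho$ so that $L'\in V'L$ whenever $L,L'\in X_N(c_N)$ are at distance less than $\rho$.

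Suppose that (iii) fails for the lattices $I,I'$ coming from $(W,h)$ and $(W',h')$. By periodicity, for every $j\in\Z$ we have $\eps^j[I']=g_j\eps^j[I]$ with $g_j\in V'$. Injectivity on $V$ gives $g_{j+1}=\eps g_j\eps^{-1}$ and $g_n=g_0$. So $g_0$ commutes with $\eps^n$. Now $I'=\kappa g_0I$ for a scalar $\kappa\asymp1$. Hence
\begin{align*}
\gamma:=(h')^{-1}\kappa g_0h\in GL_N(\Z)
\end{align*}
is bounded, and $W'=\gamma W\gamma^{-1}$. For a given $W$ this leaves $O(1)$ possibilities for $W'$. We can therefore select a positive proportion of the lattices so that (iii) holds. The last assertion follows from the definition of entropy by separated sets.
\end{proof}

Following \cite{Mc}, by an \emph{ideal class} of $K$ we mean a full lattice $I\subset K$ up to multiplication by $K^\times$. Thus ideals of all orders of $K$ are allowed. The \emph{packing density} of the class is
\begin{align}
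\delta(I):=\frac{\min\{|N_{K/\Q}(x)|:x\in I-\{0\}\}}{\sqrt{|\operatorname{disc}I|}}.
\end{align}

\begin{thm}[Well-packed ideal classes]\label{thm:packing}
There is an absolute constant $\delta_0>0$ with the following property. Let $K$ be a totally complex quartic field, and let $\eps$ be a unit of infinite order in $K$. Then there is $c(\eps)>0$ such that, for infinitely many $n$, at least $c(\eps)\|\eps\|^{n/4}/n$ ideal classes of $K$ satisfy
\begin{align*}
\eps^nI=I\quad\text{and}\quad\delta(I)\geq\delta_0.
\end{align*}
\end{thm}
\begin{proof}
Let $I=h(\Z^4)$ be as in the previous proof, and let $x=(x_1,x_2)\in I-\{0\}\subset\C^2$. Choose $s$ so that the two coordinates of $|\eps|^sx$ have the same modulus. By Proposition \ref{prop:all} (ii),
\begin{align*}
2|x_1x_2|=\|\,|\eps|^sx\|^2\gg1.
\end{align*}
Hence $N_{K/\Q}(x)=|x_1x_2|^2\gg1$. On the other hand, $\sqrt{|\operatorname{disc}I|}$ is four times the covolume of $I$, so it is $O(1)$. Thus $\delta(I)\geq\delta_0$ for an absolute constant $\delta_0>0$.

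It remains to show that only $O_\eps(n)$ of the matrices $W'$ give the same class as a given $W$. Suppose that $I'=\alpha I$ with $\alpha\in K^\times$. Comparing covolumes gives $N_{K/\Q}(\alpha)\asymp1$. Since $K$ has just two archimedean places, we can write $\alpha=\mu\eps^j$, where the conjugates of $\mu$ and $\mu^{-1}$ are $O_\eps(1)$. As $\eps^nI=I$, we may assume $0\leq j<n$. Put $\gamma:=h^{-1}\alpha^{-1}h'\in GL_4(\Z)$. Then
\begin{align*}
W'=\gamma^{-1}W\gamma,\qquad\eps^jh\gamma=\mu^{-1}h'.
\end{align*}
So the columns of $\eps^jh\gamma$ are vectors of length $O_\eps(1)$ in the lattice $\eps^jI$, whose non-zero vectors have length $\gg1$. For each $j$ this leaves $O_\eps(1)$ possibilities for $\gamma$, and hence for $W'$.
\end{proof}

\subsection{An example}

We illustrate the algebra of Proposition \ref{prop:Q}. The factor $4$ in $a=4f_1$ serves only to remove the small primes from the denominators in Theorem \ref{thm:Sh}. Here we choose the fractions by hand and take $a=f_1$, so that $q_1=e_3$ and $q_2=e_1$.

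\begin{ex}\label{ex}
\begin{enumerate}[(I)]
\item Input: $\eps^4-\eps+1=0$ and $t=\eps^{14}$. Then $(e_1,e_2,e_3)=(21,114,8)$.
\item The fractions $3/8=[0;2,1,1,1]$ and $8/21=[0;2,1,1,1,1,1]$ give
\begin{align*}
B_1=\begin{pmatrix}2&3\\5&8\end{pmatrix},\qquad B_2=\begin{pmatrix}5&8\\13&21\end{pmatrix},\qquad R=161.
\end{align*}
\item Equation \eqref{eq:Y} is $Y_{11}-Y_{22}=-47$. We get $\xi=-47/127$ and
\begin{align*}
Y=\begin{pmatrix}-24&8\\-63&23\end{pmatrix},\qquad
A=\begin{pmatrix}2&3&-16&-24\\5&8&-16&-21\\0&0&5&8\\0&0&13&21\end{pmatrix}.
\end{align*}
\item Formula \eqref{eq:W} now gives the matrix \eqref{eq:ex}. We have
\begin{align*}
\det(1-\lambda W)=(1+114\lambda+\lambda^2)^2-\lambda(21+8\lambda)^2,
\end{align*}
so its characteristic polynomial is $X^4-213X^3+12662X^2+164X+1$, the minimal polynomial of $\eps^{28}$.
\end{enumerate}
\end{ex}

\end{document}
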